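\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newenvironment{property}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Property #1.}]}{\end{trivlist}}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\I}{\mathbf{I}_*}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Positivity beyond unimodality for Kazhdan-Lusztig theory on twisted involutions: the finite and affine cases}
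\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hecke algebra of a Coxeter system and its Lusztig-Vogan module of twisted involutions give rise to two families of structure constants $h^+_{x,y;z}$ and $h^-_{x,y;z}$. Marberg conjectured that these are nonnegative and unimodal, and verified this for finite Coxeter systems of small rank. We prove a strictly stronger system of inequalities for all affine and all finite Coxeter systems. We also show that our system is complete, in that it implies every homogeneous linear inequality valid in this generality. One consequence is that the Kazhdan-Lusztig basis of an affine Hecke algebra still has nonnegative structure constants at $q=-1$. The main step is a vanishing theorem for a Dirac operator on multiplicity spaces of Soergel bimodules, proved by induction along Rouquier complexes.
\end{abstract}

\setcounter{tocdepth}{2}
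\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $(W,S)$ be a Coxeter system with an automorphism $*$ of order at most two such that $S^*=S$. Lusztig and Vogan \cite{Lu,LV1} constructed a Hecke algebra module with a canonical basis indexed by the twisted involutions of $W$. Its structure constants can have negative coefficients. Marberg \cite{Ma} combined them with ordinary Kazhdan-Lusztig structure constants to form Laurent polynomials $h^\pm_{x,y;z}$, and conjectured that these are nonnegative and unimodal.

This paper shows that unimodality is not the whole truth. For example, it allows the pair $(h^+_{x,y;z},h^-_{x,y;z})$ to equal $(v^{-2}+1+v^2,0)$, but this value never occurs for a finite or affine Coxeter system. We find all homogeneous linear inequalities which the pairs satisfy in these cases. Sections \ref{kl-sect}--\ref{prop-sect} fix notation and review earlier work, and Section \ref{outline-sect} states our results.

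\subsection{Kazhdan-Lusztig theory}\label{kl-sect}

We write $\ell$ for the length function, $\leq$ for the Bruhat order, $m_{st}$ for the order of $st$, and $W_J$ for the subgroup generated by $J\subset S$. Each polynomial we consider can be computed in a standard parabolic subgroup of finite rank, so we assume that $S$ is finite. Let $\NN=\{0,1,2,\dots\}$, $\cA=\ZZ[v,v^{-1}]$ and $q=v^2$.

The Hecke algebra $\cH_q$ has an $\cA$-basis $(t_w)_{w\in W}$, with $t_st_w=t_{sw}$ if $sw>w$ and $(t_s-q)(t_s+1)=0$ for $s\in S$. Its bar operator is the ring involution sending $v$ to $v^{-1}$ and $t_s$ to $t_s^{-1}$. Put $\tilde t_w=v^{-\ell(w)}t_w$. The Kazhdan-Lusztig element $c_w$ \cite{KL} is the unique bar invariant element of
\begin{equation}\label{kl-eq}
\tilde t_w+\sum_{y\in W}v^{-1}\ZZ[v^{-1}]\,\tilde t_y .
\end{equation}
Define $h_{x,y;z}\in\cA$ by $c_xc_y=\sum_{z\in W}h_{x,y;z}c_z$.

\subsection{Twisted Kazhdan-Lusztig theory}

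Replacing $v$ by $v^2$ in these definitions gives an $\cA$-algebra $\cH_{q^2}$ with bases $(T_w)$ and $(C_w)$. Let $\I=\{w\in W:w^*=w^{-1}\}$. By \cite{Lu,LV1}, the free $\cA$-module $\cM_{q^2}$ with basis $(a_w)_{w\in\I}$ is an $\cH_{q^2}$-module with
\begin{equation}\label{module-eq}
T_sa_w=\begin{cases}
a_{sws^*}&\text{if }sw\neq ws^*\text{ and }sw>w\\
q^2a_{sws^*}+(q^2-1)a_w&\text{if }sw\neq ws^*\text{ and }sw<w\\
(q+1)a_{sw}+qa_w&\text{if }sw=ws^*>w\\
(q^2-q)a_{sw}+(q^2-q-1)a_w&\text{if }sw=ws^*<w.
\end{cases}
\end{equation}
It has a unique compatible bar operator fixing $a_1$. For each $w\in\I$ there is a unique bar invariant element $A_w=v^{-\ell(w)}\sum_{y\leq w}P^\sigma_{y,w}a_y$ such that $P^\sigma_{w,w}=1$ and, for $y<w$, the polynomial $P^\sigma_{y,w}\in\ZZ[q]$ has degree less than $\frac12(\ell(w)-\ell(y))$. Following \cite{Ma}, for $x\in W$ and $y\in\I$ write
\[
c_xc_yc_{(x^*)^{-1}}=\sum_{z\in W}\widetilde h_{x,y;z}c_z
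\qquad\text{and}\qquad
C_xA_y=\sum_{z\in\I}h^\sigma_{x,y;z}A_z,
\]
and set $h^\pm_{x,y;z}=\frac12\bigl(\widetilde h_{x,y;z}\pm h^\sigma_{x,y;z}\bigr)$ for $z\in\I$.

\subsection{Positivity properties}\label{prop-sect}

Call $f=\sum_jf_jv^j\in\cA$ \emph{symmetric} if $f_j=f_{-j}$ for all $j$. Each structure constant defined above is symmetric, and its exponents all have the same parity \cite[Corollary 3.5]{Ma}. Define
\[
[k]=\frac{v^k-v^{-k}}{v-v^{-1}},\qquad \pi_0=1,\qquad \pi_k=[2][k]=[k+1]+[k-1]\quad\text{for }k\geq1 .
\]
For symmetric $f$ and $k\in\NN$ put
\[
p_k(f)=f_k-f_{k+2}\qquad\text{and}\qquad e_k(f)=f_k-2f_{k+2}+2f_{k+4}-2f_{k+6}+\cdots .
\]
Then $p_k=e_k+e_{k+2}$, and
\begin{equation}\label{expand-eq}
f=\sum_{k\in\NN}p_k(f)\,[k+1]=\sum_{k\in\NN}e_k(f)\,\pi_k
\qquad\text{and}\qquad e_0(f)=f(\sqrt{-1}).
\end{equation}

Marberg considers Properties A, B, C, D of ordinary Kazhdan-Lusztig theory, together with twisted analogues A$'$, B$'$, C$'$, D$'$. The letters A and B refer to nonnegativity and monotonicity of Kazhdan-Lusztig polynomials, and C refers to nonnegativity of structure constants. The letter D refers to unimodality, which implies nonnegativity and in our notation reads as follows.

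\begin{property}{D}
$p_k(h_{x,y;z})\geq0$ for all $x,y,z\in W$ and $k\in\NN$.
\end{property}

\begin{property}{D$'$}
$p_k(h^+_{x,y;z})\geq0$ and $p_k(h^-_{x,y;z})\geq0$ for all $x\in W$, $y,z\in\I$ and $k\in\NN$.
\end{property}

Marberg \cite[Theorem 1.9]{Ma} established Properties C$'$ and D$'$ by computer when all irreducible factors of $(W,S)$ are finite of rank 1, 3, 4, or 5. Properties A, B, C, D are now known for all Coxeter systems, by work of Elias and Williamson \cite{EW1,EW2} and Plaza \cite{Pl}. Lusztig and Vogan \cite{LV2} have described $\cM_{q^2}$ in terms of Soergel bimodules, which yields Properties A$'$ and C$'$ in general.

We study two stronger properties.

\begin{property}{E}
$e_k(h_{x,y;z})\geq0$ for all $x,y,z\in W$ and $k\in\NN$.
\end{property}

\begin{property}{E$'$}
For all $x\in W$ and $y,z\in\I$, the pair $(f^+,f^-)=(h^+_{x,y;z},h^-_{x,y;z})$ satisfies
\begin{equation}\label{ineq-eq}
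p_k(f^+)\geq0,\qquad p_k(f^-)\geq0,\qquad e_k(f^+)+e_k(f^-)\geq0\qquad\text{for all }k\in\NN.
\end{equation}
\end{property}

Clearly E implies D and E$'$ implies D$'$. The new inequalities do not follow from the old ones, since $e_k([k+3])=-1$.

\begin{remark}
The condition $e_0\geq0$ has the form of the Charney-Davis inequality \cite{CD}. One cannot ask for $\gamma$-positivity (see \cite{At}), as $\pi_3=[2]^3-[2]$ is a structure constant in type $A_2$.
\end{remark}

\subsection{Outline of main results}\label{outline-sect}

Call $J\subset S$ \emph{semidefinite} if the matrix $(-\cos(\pi/m_{st}))_{s,t\in J}$ is positive semidefinite. This means that every irreducible factor of $(W_J,J)$ is finite or affine \cite[Chapters 2 and 6]{Hu}.

\begin{theorem}\label{main-thm}
Let $(W,S)$ be any Coxeter system with an $S$-preserving involution $*$. Let $J\subset S$ be semidefinite and let $x\in W_J$.
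\begin{enumerate}
\item[(a)] For all $y,z\in W$ and $k\in\NN$ we have $e_k(h_{x,y;z})\geq0$.
\item[(b)] For all $y,z\in\I$ the pair $(h^+_{x,y;z},h^-_{x,y;z})$ satisfies \eqref{ineq-eq}.
\end{enumerate}
In particular, Properties E and E$'$ hold if all irreducible factors of $(W,S)$ are finite or affine.
\end{theorem}

Part (a) and \eqref{expand-eq} have the following consequence.

\begin{corollary}
Suppose all irreducible factors of $(W,S)$ are finite or affine. Then $h_{x,y;z}(\sqrt{-1})\in\NN$ for all $x,y,z\in W$. If $h_{x,y;z}$ has leading term $Nv^d$, then its coefficients of $v^{d-2},v^{d-4},\dots,v^{2-d}$ are all at least $2N$.
\end{corollary}

Our second theorem says that \eqref{ineq-eq} is optimal. Define the \emph{elementary pairs} to be
\[
(\pi_k,0),\ (0,\pi_k)\quad\text{for }k\geq0
\qquad\text{and}\qquad
([k+1],[k-1]),\ ([k-1],[k+1])\quad\text{for }k\geq2.
\]

\begin{theorem}\label{sharp-thm}
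For a pair $(f^+,f^-)$ of symmetric elements of $\cA$, the following are equivalent.
\begin{enumerate}
\item[(a)] It satisfies \eqref{ineq-eq}.
\item[(b)] It is a sum of elementary pairs.
\item[(c)] It is a sum of pairs $(h^+_{x,y;z},h^-_{x,y;z})$ from finite Coxeter systems of rank at most four.
\item[(d)] It is a sum of pairs $(h^+_{x,y;z},h^-_{x,y;z})$ from Coxeter systems whose irreducible factors are finite or affine.
\end{enumerate}
\end{theorem}

Thus any homogeneous linear inequality among the coefficients of $h^+_{x,y;z}$ and $h^-_{x,y;z}$ which holds for all finite Coxeter systems is a consequence of Property E$'$.

We have not been able to decide whether Properties E and E$'$ hold for all Coxeter systems. By Proposition \ref{reduction-prop}, it would be enough to show that $h_{x,y;z}(\sqrt{-1})\geq0$ always. We also do not determine which sums of elementary pairs occur as a single pair of structure constants.

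Section \ref{hodge-sect} collects the Hodge theory we need, including a proof of Property D$'$ obtained by adapting the argument of \cite{EW2} to three factors. Section \ref{reduction-sect} reduces all the new inequalities to the one for $e_0$. Section \ref{dirac-sect}, the heart of the paper, proves that inequality. Section \ref{dihedral-sect} proves Theorem \ref{sharp-thm}.

Several ideas in Section \ref{dirac-sect} have earlier sources. The differential is modeled on Dirac cohomology in representation theory \cite{HP}. The alternation between a weak Lefschetz theorem and a definiteness statement follows de Cataldo and Migliorini \cite{dCM} and \cite{EW1,EW2}. The Charney-Davis inequality was approached through vanishing outside the middle degree by Davis and Okun \cite{DO}, and through signatures by Leung and Reiner \cite{LR}.

\section{Hodge theory for arbitrary Coxeter systems}\label{hodge-sect}

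\subsection{Multiplicity spaces}

Let $\fh$ be the real reflection representation used in \cite{EW1,EW2}. It has linearly independent roots $\alpha_s\in\fh^*$ and linearly independent coroots $\alpha_s^\vee\in\fh$, with $\alpha_s(\alpha_t^\vee)=-2\cos(\pi/m_{st})$. Let $R$ be the symmetric algebra of $\fh^*$, with $\fh^*$ in degree two. Fix $\rho\in\fh^*$ with $\rho(\alpha_s^\vee)>0$ for all $s\in S$.

We write $B_w$ for the indecomposable Soergel bimodules, so that $B_1=R$ and $B_s=R\otimes_{R^s}R(1)$, and we abbreviate $B\otimes_RB'$ to $BB'$. A direct sum of unshifted bimodules $B_w$ is \emph{perverse}. The following facts are from \cite{EW1} and \cite[\S2]{EW2}.

\begin{itemize}
\item[(S1)] There are no nonzero morphisms $B_x\to B_y$ of negative degree. Those of degree zero are scalars if $x=y$ and vanish otherwise.

\item[(S2)] For each $z\in W$ there is an additive functor $V_z=\bigoplus_jV_z^j$ from Soergel bimodules to finite dimensional graded vector spaces, such that $B\cong\bigoplus_{z,j}V_z^j(B)\otimes B_z(-j)$. A morphism of degree $m$ induces a map of degree $m$. Left or right multiplication on $B$ by a homogeneous element of $R$ of positive degree induces zero. The graded dimension of $V_z(B_{x_1}\cdots B_{x_r})$ is the coefficient of $c_z$ in $c_{x_1}\cdots c_{x_r}$.

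\item[(S3)] A \emph{polarization} of $B$ is a nondegenerate symmetric invariant form $B\times B\to R$. Each $B_w$ is polarized by its intersection form. A tensor product of polarized bimodules is polarized by $\langle b\otimes b',c\otimes c'\rangle=\langle\langle b,c\rangle b',c'\rangle$. A polarization induces a nondegenerate symmetric form on $V_z(B)$ which pairs degree $j$ with degree $-j$. Adjoint morphisms $f$ and $f^\dagger$ induce adjoint maps.
\end{itemize}

Let $V$ be a graded vector space with a form as in (S3) and a self-adjoint operator $L$ of degree two. We say that $(V,L)$ has \emph{type $n$} if $V^j=0$ for $j\not\equiv n\pmod2$ and, for all $k\in\NN$,
\begin{itemize}
\item $L^k:V^{-k}\to V^k$ is bijective, and
\item the form $\langle u,L^ku'\rangle$ is $(-1)^{(n-k)/2}$-definite on $P^{-k}=V^{-k}\cap\ker L^{k+1}$.
\end{itemize}
Given the first condition, the second depends only on the signatures of the nondegenerate forms $\langle u,L^ku'\rangle$ on the spaces $V^{-k}$. Hence having type $n$ is an open condition, and it persists in any connected family in which the first condition holds. If $(V,L)$ and $(V',L')$ have types $n$ and $n'$, then $(V\otimes V',L\otimes1+1\otimes L')$ has type $n+n'$; this standard fact amounts to the Hodge-Riemann relations for a product of two projective spaces.

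\begin{theorem}[{Elias and Williamson \cite[Theorem 3.3]{EW2}}]\label{ew-thm}
Let $L$ be induced by multiplication by $\rho$ between the two factors of $B_xB_y$. Then $(V_z(B_xB_y),L)$ has type $\ell(x)+\ell(y)-\ell(z)$.
\end{theorem}

A polarized perverse bimodule $G$ is the orthogonal sum of the bimodules $V^0_t(G)\otimes B_t$, each with the product form. We say that $G$ has \emph{type $n$} if $(V_t(G),0)$ has type $n-\ell(t)$ for all $t\in W$.

\subsection{Rouquier complexes}

Let $F_s$ be the complex $B_s\to R(1)$ in degrees 0 and 1, whose differential is the multiplication map $\mu$. For a reduced expression $x=s_1\cdots s_r$, let $F_x$ be the minimal complex of $F_{s_1}\cdots F_{s_r}$; it is a direct summand of any bounded complex homotopy equivalent to this product. By \cite[Theorem 6.9]{EW1} it has the form
\[
F_x=\Bigl(G^x_0\xrightarrow{\ d\ }G^x_1(1)\xrightarrow{\ d\ }G^x_2(2)\xrightarrow{\ d\ }\cdots\Bigr),
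\]
where $G_0^x=B_x$ and, for $p\geq1$, the bimodule $G_p^x$ is a direct sum of bimodules $B_t$ with $t<x$.

\begin{lemma}\label{weak-lem}
Let $x,y,w,z\in W$, and write the term of $F_xB_yF_w$ in cohomological degree $p$ as $K_p(p)$. Then
$V_z^{j-1}(K_{p-1})\to V_z^j(K_p)\to V_z^{j+1}(K_{p+1})$
is exact for all $p$ and all $j<0$.
\end{lemma}

\begin{proof}
Consider the complexes homotopy equivalent to one whose $p$th term, for every $p$, only has summands $B_t(m)$ with $m\leq p$. By \cite[Lemma 6.6]{EW1} and its mirror image, this class is stable under tensoring with $F_s$ on either side. It therefore contains $F_xB_yF_w$. For $j<0$ the additive functor $V_z^{j-p}$ kills every $B_t(m)$ with $m\leq p$, so it takes our complex to one with no cohomology in degree $p$.
\end{proof}

Call $\nu\in\fh^*$ \emph{$x$-positive} if $\nu(\beta^\vee)>0$ for every positive coroot $\beta^\vee$ such that $x\beta^\vee$ is negative. Both $\rho$ and $-x^{-1}\rho$ are $x$-positive. The next lemma is essentially contained in \cite[\S6]{EW1}. We give the proof since we need it for weights $\nu$ which are not dominant.

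\begin{lemma}\label{factor-lem}
If $\nu$ is $x$-positive, then $G_1^x$ has a polarization of type $\ell(x)-1$ for which the differential $d:B_x\to G_1^x(1)$ satisfies $d^\dagger d(b)=b\nu-x(\nu)b$.
\end{lemma}

\begin{proof}
If $x=1$ then $G_1^x=0$ and there is nothing to prove. Otherwise write $x=us$ with $s\in S$ and $u<x$. Then $\nu(\alpha_s^\vee)>0$ and $s\nu$ is $u$-positive, so by induction we may polarize $G_1^u$ using $s\nu$. The first differential of $F_uF_s$ is
\[
\delta=(d\otimes1,\,1\otimes\mu):B_uB_s\to N(1),\qquad\text{where }N=G_1^uB_s\oplus B_u .
\]
Polarize $N$ as an orthogonal sum, scaling the form on $B_u$ by $\nu(\alpha_s^\vee)$. Since $\mu^\dagger(1)=\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$, we have $\nu(\alpha_s^\vee)\mu^\dagger\mu(b')=b'\nu-s(\nu)b'$ for $b'\in B_s$. Adding this to the inductive identity gives $\delta^\dagger\delta(b)=b\nu-x(\nu)b$ for $b\in B_uB_s$.

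If $ts<t$ then $B_tB_s\cong B_t(1)\oplus B_t(-1)$, which is killed by each functor $V^0_w$. If $ts>t$ then $B_tB_s$ is perverse, and it has type $\ell(t)+1$ by Theorem \ref{ew-thm}. Hence $(V_w^0(N),0)$ has type $\ell(u)-\ell(w)$ for every $w\in W$.

Now restrict the forms to the summand $F_x$ of $F_uF_s$. Each $V_w^0(G_1^x)$ is a subspace of the definite space $V_w^0(N)$, so we obtain a polarization of $G_1^x$ of type $\ell(u)=\ell(x)-1$. On $B_x\subset B_uB_s$ we obtain a positive multiple of the intersection form. Rescaling both forms by the same positive number finishes the proof.
\end{proof}

\subsection{The twisted structure constants}

Let $\rho_1$ and $\rho_2$ denote multiplication by $\rho$ in the first and second gaps of a product of three bimodules.

\begin{proposition}\label{triple-prop}
Let $V=V_z(B_xB_yB_w)$ and $L=a\rho_1+b\rho_2$ with $a,b>0$. Then $(V,L)$ has type $n=\ell(x)+\ell(y)+\ell(w)-\ell(z)$.
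\end{proposition}

\begin{proof}
We induct on $\ell(x)+\ell(w)$. Polarize $G_1^x$ and $G_1^w$ by applying Lemma \ref{factor-lem} to $a\rho$ and $-b\,w^{-1}\rho$ respectively. The first differential of $F_xB_yF_w$ induces a map of degree one
\[
d:V\to V'=V_z\bigl(G_1^xB_yB_w\oplus B_xB_yG_1^w\bigr).
\]
This map commutes with $L$, satisfies $d^\dagger d=L$ by (S2), and is injective in negative degrees by Lemma \ref{weak-lem}. By induction $(V',L)$ has type $n-1$.

Suppose $k\geq1$, $u\in V^{-k}$ and $L^ku=0$. Then $du$ lies in the subspace $P^{-k+1}$ of $V'$, and $\langle du,L^{k-1}du\rangle=\langle u,L^ku\rangle=0$. Thus $du=0$, and so $u=0$. As $\dim V^{-k}=\dim V^k$, the map $L^k:V^{-k}\to V^k$ is bijective for all $a,b>0$. It now suffices to prove the proposition for a single pair $(a,b)$.

Put $U_t=V_t(B_xB_y)$ and fix a decomposition $B_xB_y\cong\bigoplus_{t,j}U_t^j\otimes B_t(-j)$ inducing the identity on each $U_t$. For $\epsilon>0$, let $\kappa$ act by $\epsilon^j$ on the summands indexed by $j$. Passing from $\rho_1$ to $\epsilon^2\kappa^{-1}\rho_1\kappa$ multiplies its component from $j$ to $j'$ by $\epsilon^{2+j-j'}$. Pulling back the polarization by $\kappa$ multiplies its component between $j$ and $j'$ by $\epsilon^{j+j'}$. By (S1), the components with negative exponent vanish. Those with exponent zero are given by the operator and form on the spaces $U_t$.

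The automorphism $\kappa\otimes1$ of $B_xB_yB_w$ commutes with $\rho_2$. So $(V,\epsilon^2\rho_1+\rho_2)$, with its form, is isomorphic to a structure which converges as $\epsilon\to0$ to the orthogonal sum of tensor products $\bigoplus_tU_t\otimes V_z(B_tB_w)$. This limit has type $n$ by Theorem \ref{ew-thm}. The proposition therefore holds for $(a,b)=(\epsilon^2,1)$ when $\epsilon$ is small.
\end{proof}

We next recall the construction of \cite[\S3]{LV2}. One may assume that $*$ acts on $\fh$ compatibly with its action on $W$, with $\alpha_s^*=\alpha_{s^*}$. Let $B^\sharp$ be obtained from $B$ by exchanging the left and right actions and twisting both by $*$. Then $B_x^\sharp\cong B_{(x^*)^{-1}}$, and for $y\in\I$ there is a normalized isomorphism $\phi_y:B_y^\sharp\to B_y$. For $z\in\I$, the map
\begin{equation}\label{flip-eq}
b\otimes b'\otimes b''\mapsto b''\otimes\phi_y(b')\otimes b
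\end{equation}
and the isomorphism $\phi_z$ induce a graded involution $\sigma$ of $V_z(B_xB_yB_x^\sharp)$.

Lusztig and Vogan identify $\cM_{q^2}$ with a Grothendieck group in which $A_y$ is the class of $(B_y,\phi_y)$ and $C_x$ acts by $B\mapsto B_xBB_x^\sharp$. In terms of multiplicity spaces this says the following.

\begin{theorem}[{Lusztig and Vogan \cite[\S3 and \S6]{LV2}}]\label{lv-thm}
For $x\in W$ and $y,z\in\I$, the graded trace of $\sigma$ on $V_z(B_xB_yB_x^\sharp)$ is $h^\sigma_{x,y;z}$.
\end{theorem}

\begin{corollary}\label{dprime-cor}
Property D$'$ holds for every triple $(W,S,*)$.
\end{corollary}

\begin{proof}
By (S2) and Theorem \ref{lv-thm}, the two eigenspaces of $\sigma$ have graded dimensions $h^\pm_{x,y;z}$. After replacing $\rho$ by $\rho+\rho^*$, the map \eqref{flip-eq} interchanges $\rho_1$ and $\rho_2$. Then $L=\rho_1+\rho_2$ preserves both eigenspaces. By Proposition \ref{triple-prop}, it is injective from degree $-k-2$ to degree $-k$ for all $k\in\NN$.
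\end{proof}

\section{Reduction to a single inequality}\label{reduction-sect}

\subsection{Facts about symmetric Laurent polynomials}

Let $\Pi$ be the set of symmetric $f\in\cA$ with $e_k(f)\geq0$ for all $k\in\NN$. By \eqref{expand-eq}, it consists of the $\NN$-linear combinations of $\pi_0,\pi_1,\pi_2,\dots$.

\begin{lemma}\label{cone-lem}
The following statements hold.
\begin{enumerate}
\item[(a)] The set $\Pi$ is closed under addition and multiplication.
\item[(b)] Every pair of symmetric elements of $\cA$ satisfying \eqref{ineq-eq} is a sum of elementary pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j,k\geq1$, the Clebsch-Gordan rule writes $[2][j][k]$ as a sum of terms $[m]$. Multiplying by $[2]$ writes $\pi_j\pi_k$ as a sum of terms $\pi_m$. This proves (a).

For (b), write $f^++f^-\in\Pi$ as a sum of terms $\pi_k$, and expand each term as $[1]$, $[2]$, or $[k+1]+[k-1]$. In total $[j+1]$ occurs $p_j(f^+)+p_j(f^-)$ times. Assign $p_j(f^+)$ of these occurrences to the first coordinate and the rest to the second. Each term $\pi_k$ then becomes an elementary pair, and these pairs sum to $(f^+,f^-)$.
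\end{proof}

Let $\partial$ be the $\ZZ$-linear operator on symmetric Laurent polynomials with $\partial[m]=[m-1]$ for $m\geq1$. Then $p_k(\partial f)=p_{k+1}(f)$, and hence
\begin{equation}\label{shift-eq}
e_k(f)=e_0(\partial^kf)\qquad\text{for all }k\in\NN .
\end{equation}

\subsection{Reductions}

The next lemma is a Hecke algebra version of the formula for the intersection cohomology of a cone.

\begin{lemma}\label{free-lem}
Let $(W',S\sqcup\{r\})$ be the Coxeter system extending $(W,S)$ in which $m_{rs}=\infty$ for all $s\in S$. Then $h_{x,ry;z}=\partial h_{x,y;z}$ for all $x,y,z\in W$.
\end{lemma}

\begin{proof}
We have $c_r=\tilde t_r+v^{-1}$ and $v^{-1}[m]=[m-1]+v^{-m}$. Therefore
\[
c_xc_rc_y-\sum_{z\in W}(\partial h_{x,y;z})\,c_z
=c_x\tilde t_rc_y+\sum_{z\in W}\sum_{k\in\NN}p_k(h_{x,y;z})\,v^{-k-1}c_z .
\]
The left side is bar invariant. Since $W'$ is a free product, $\tilde t_u\tilde t_r\tilde t_{u'}=\tilde t_{uru'}$ for all $u,u'\in W$. So the right side belongs to the set \eqref{kl-eq} for $w=xry$, and both sides equal $c_{xry}$. The case $x=1$ gives $c_rc_y=c_{ry}$. Hence $c_xc_{ry}=c_{xry}+\sum_{z\in W}(\partial h_{x,y;z})c_z$.
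\end{proof}

\begin{proposition}\label{reduction-prop}
Let $(W_J,J)$ be a Coxeter system. Suppose that $h_{x,y;z}(\sqrt{-1})\geq0$ for all $x\in W_J$ and $y,z\in W$, in every Coxeter system $(W,S)$ containing $(W_J,J)$ as a standard parabolic subsystem. Then conclusions (a) and (b) of Theorem \ref{main-thm} hold for all $x\in W_J$ in every such system.
\end{proposition}

\begin{proof}
Applying Lemma \ref{free-lem} $k$ times shows that $\partial^kh_{x,y;z}$ is a structure constant $h_{x,y';z}$ of a larger Coxeter system, with the same $x$. By \eqref{shift-eq} and the hypothesis, $e_k(h_{x,y;z})\geq0$. This gives (a).

For (b), let $y,z\in\I$. The anti-automorphism of $\cH_q$ with $c_w\mapsto c_{(w^*)^{-1}}$ shows that
\[
h^+_{x,y;z}+h^-_{x,y;z}=\sum_{u\in W}h_{x,y;u}\,h_{u,(x^*)^{-1};z}=\sum_{u\in W}h_{x,y;u}\,h_{x,(u^*)^{-1};z}.
\]
This lies in $\Pi$ by (a) and Lemma \ref{cone-lem}(a). Corollary \ref{dprime-cor} supplies the other inequalities in \eqref{ineq-eq}.
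\end{proof}

\section{A vanishing theorem for finite and affine Coxeter systems}\label{dirac-sect}

Throughout this section $(W,S)$ is arbitrary, $J\subset S$ is semidefinite, and $y,z\in W$ are fixed.

\begin{notation}
If $G$ is a direct sum of bimodules $B_t$ with $t\in W_J$, then we set $V(G)=V_z(GB_y)$. The ring $R$ acts on $V(G)$ by multiplication between $G$ and $B_y$. This action commutes with the maps induced by morphisms in the variable $G$, and it is self-adjoint when $G$ is polarized.
\end{notation}

\subsection{The Dirac operator}

Let $\fa\subset\fh^*$ be the span of the roots $\alpha_s$ with $s\in J$. It carries the positive semidefinite form $(\alpha_s,\alpha_t)=\alpha_s(\alpha_t^\vee)$, whose radical $\fa_0$ is fixed pointwise by $W_J$. Choose $\xi_1,\dots,\xi_r\in\fa$ lifting an orthonormal basis of $\fa/\fa_0$.

\begin{lemma}\label{quadric-lem}
The space $\fa_0$ and the element $\Omega=\xi_1^2+\dots+\xi_r^2$ act as zero on $V(G)$.
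\end{lemma}

\begin{proof}
A $W_J$-invariant polynomial acts in the same way on the left and right of $B_s$ for $s\in J$, and hence on the left and right of $G$. By (S2), homogeneous invariants of positive degree therefore kill $V(G)$. This applies to $\fa_0$.

For $s\in J$, the element $\delta_s=2\bigl(\sum_i(\xi_i,\alpha_s)\xi_i-\alpha_s\bigr)$ lies in $\fa_0$. From $s\xi_i=\xi_i-(\xi_i,\alpha_s)\alpha_s$ and $\sum_i(\xi_i,\alpha_s)^2=2$ we get $s\Omega=\Omega-\delta_s\alpha_s$. Choose $\omega_s\in\fh^*$ taking the value 1 on $\alpha_s^\vee$ and 0 on the other simple coroots. Then $\Omega-\sum_{s\in J}\delta_s\omega_s$ is $W_J$-invariant. Both this element and each $\delta_s$ act as zero, so $\Omega$ does too.
\end{proof}

Let $\Sigma$ be the exterior algebra of $\RR^r$ with its standard inner product. Let $\gamma_i$ be the sum of exterior multiplication by the $i$th basis vector and its adjoint. These operators are self-adjoint, square to the identity, and pairwise anticommute. Define
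\[
\Theta=\sum_{i=1}^r\xi_i\otimes\gamma_i\qquad\text{acting on }V(G)\otimes\Sigma,
\]
where $\Sigma$ is placed in degree zero. The operator $\Theta$ has degree two, and Lemma \ref{quadric-lem} gives
\begin{equation}\label{dirac-eq}
\Theta^2=0\qquad\text{and}\qquad\Theta\gamma_i+\gamma_i\Theta=2\xi_i .
\end{equation}
Write $H(G)=\ker\Theta/\im\Theta$. By \eqref{dirac-eq} and Lemma \ref{quadric-lem}, every element of $\fa$ acts as zero on $H(G)$. If $G$ is polarized then $\Theta$ is self-adjoint, so $H(G)$ inherits a nondegenerate form pairing $H^j(G)$ with $H^{-j}(G)$.

\begin{lemma}\label{definite-lem}
Let $x\in W_J$ and $n=\ell(x)+\ell(y)-\ell(z)$. Suppose that $H^j(B_x)=0$ for all $j\neq0$. Then
\[
\dim H^0(B_x)=\dim\Sigma\cdot h_{x,y;z}(\sqrt{-1}).
\]
This space is zero if $n$ is odd, and its form is $(-1)^{n/2}$-definite if $n$ is even.
\end{lemma}

\begin{proof}
Since $\Theta$ has degree two, taking cohomology does not change the value of the graded dimension at $v=\sqrt{-1}$. This gives the formula. If $n$ is odd then $V^0(B_x)=0$, so assume that $n$ is even, and write $h=h_{x,y;z}$.

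By Theorem \ref{ew-thm}, $V^0(B_x)$ is the orthogonal sum of the subspaces $L^kP^{-2k}$. These have dimension $p_{2k}(h)$ and are $(-1)^{n/2-k}$-definite. So $V^0(B_x)$ has signature
\[
(-1)^{n/2}\sum_{k\in\NN}(-1)^kp_{2k}(h)=(-1)^{n/2}\,h(\sqrt{-1}).
\]
We have $H^0(B_x)=I^\perp/I$ for the isotropic subspace $I=\Theta(V^{-2}(B_x)\otimes\Sigma)$ of $V^0(B_x)\otimes\Sigma$. Passing to this subquotient preserves the signature, and $\Sigma$ is positive definite. Hence the signature of $H^0(B_x)$ is $(-1)^{n/2}$ times its dimension.
\end{proof}

\subsection{Vanishing outside degree zero}

\begin{theorem}\label{vanish-thm}
If $x\in W_J$ then $H^j(B_x)=0$ for all $j\neq0$.
\end{theorem}

\begin{remark}
If $W_J$ is finite, then $\rho$ acts on $V(G)$ as an element of $\fa$, so the relation $\Omega=0$ involves the Lefschetz operator itself. This fails in affine type, where the theorem is not a formal consequence of Theorem \ref{ew-thm} and Lemma \ref{quadric-lem}. For example, let $J=S=\{s,t\}$ with $m_{st}=\infty$, and let $\nu\in\fh^*$ act on $\RR[\eta]/(\eta^3)$ as multiplication by $\nu(\alpha_s^\vee+\alpha_t^\vee)\eta$. With its centered grading and usual form, this module has type 2 for every choice of $\rho$. It is killed by $\fa$, so $\Theta=0$ and there is cohomology in degrees $\pm2$. The proof below replaces $\rho$ by an element of $\fa$ which is merely $x$-positive.
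\end{remark}

\begin{proof}
We induct on $\ell(x)$. If $x=1$ then $V(B_x)$ is concentrated in degree zero. Assume $x\neq1$ and put
\[
C^{p,j}=V^j(G_p^x)\otimes\Sigma .
\]
There are commuting differentials $d:C^{p,j}\to C^{p+1,j+1}$ and $\Theta:C^{p,j}\to C^{p,j+2}$, with the following properties.
\begin{itemize}
\item[(i)] $d$ is exact at $C^{p,j}$ whenever $j<0$, by Lemma \ref{weak-lem} with $w=1$. In particular, $d$ is injective on $C^{0,j}$ for $j<0$.
\item[(ii)] $\Theta$ is exact at $C^{p,j}$ whenever $p\geq1$ and $j\neq0$. This holds by induction, since $G^x_p$ is a sum of bimodules $B_t$ with $t<x$, and such $t$ lie in $W_J$.
\end{itemize}

We first claim that
\begin{equation}\label{inj-eq}
d:H^{-k}(B_x)\to H^{-k+1}(G_1^x)\quad\text{is injective for all }k\geq1 .
\end{equation}
Suppose $u_0\in C^{0,-k}$ satisfies $\Theta u_0=0$ and $du_0=\Theta u_1$ for some $u_1\in C^{1,-k-1}$. We extend this to a sequence of elements $u_p\in C^{p,-k-p}$ with
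\begin{equation}\label{zigzag-eq}
du_{p-1}=\Theta u_p\qquad\text{for all }p\geq1 .
\end{equation}
Indeed, given $u_p$ with $p\geq1$, we have $\Theta du_p=d^2u_{p-1}=0$. As $du_p\in C^{p+1,1-k-p}$ and $1-k-p<0$, property (ii) provides $u_{p+1}$.

The complex $F_x$ is bounded, so only finitely many $u_p$ are nonzero. Suppose the last nonzero one has index $p\geq1$. Then $du_p=0$, so by (i) we have $u_p=db$ for some $b\in C^{p-1,-k-p-1}$. Replacing $(u_{p-1},u_p)$ by $(u_{p-1}-\Theta b,0)$ preserves \eqref{zigzag-eq} and the class of $u_0$ in $H^{-k}(B_x)$. After repeating this step we may assume that $u_p=0$ for all $p\geq1$. Then $du_0=0$, so $u_0=0$ by (i). This proves \eqref{inj-eq}.

If $k\geq2$, the target of \eqref{inj-eq} vanishes by (ii), so $H^{-k}(B_x)=0$. To treat $k=1$, consider
\[
\nu=\rho-x^{-1}\rho .
\]
This element is $x$-positive, and it lies in $\fa$ because $x\in W_J$. Use it to polarize $G_1^x$ as in Lemma \ref{factor-lem}. Then $H^0(G_1^x)$ is the orthogonal sum of the spaces $V_t^0(G_1^x)\otimes H^0(B_t)$ with $t<x$. By induction and Lemma \ref{definite-lem}, each nonzero summand is definite of sign
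\[
(-1)^{(\ell(x)-1-\ell(t))/2}\cdot(-1)^{(\ell(t)+\ell(y)-\ell(z))/2}.
\]
This sign does not depend on $t$, so $H^0(G_1^x)$ is definite.

By Lemma \ref{factor-lem} and (S2), $d^\dagger d$ acts on $V(B_x)$ as $\nu$. Since $\fa$ acts as zero on $H(B_x)$, every class $u\in H^{-1}(B_x)$ satisfies
\[
\langle du,du\rangle=\langle u,\nu u\rangle=0 .
\]
Hence $du=0$ in $H^0(G_1^x)$, and $u=0$ by \eqref{inj-eq}. We have shown that $H^j(B_x)=0$ for $j<0$. The case $j>0$ follows because $H^j(B_x)$ is dual to $H^{-j}(B_x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Theorem \ref{vanish-thm} and Lemma \ref{definite-lem} show that $h_{x,y;z}(\sqrt{-1})\geq0$ for all $x\in W_J$. The ambient system $(W,S)$ and the elements $y,z$ were arbitrary, so Proposition \ref{reduction-prop} applies.
\end{proof}

\section{Computations for finite dihedral Coxeter systems}\label{dihedral-sect}

It remains to realize the elementary pairs. In this section $w_0$ denotes the longest element of $W$, and $I_2(1)$ and $I_2(2)$ mean $A_1$ and $A_1\times A_1$.

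\begin{lemma}\label{dihedral-lem}
Let $(W,S)$ have type $I_2(k)$ with $1\leq k<\infty$. Then
\[
\bigl(h^+_{w_0,1;w_0},\,h^-_{w_0,1;w_0}\bigr)=
\begin{cases}(\pi_k,0)&\text{if $*$ is trivial}\\ ([k+1],[k-1])&\text{if $*$ is nontrivial.}\end{cases}
\]
\end{lemma}

\begin{proof}
We have $c_{w_0}^2=\pi_kc_{w_0}$. By Corollary \ref{dprime-cor}, it follows that $C_{w_0}A_1=fA_{w_0}$, where $f=\pm[k+1]\pm[k-1]$ for some choice of signs. Since $P^\sigma_{1,w_0}=1$ by \cite[Corollary 2.2(a)]{Ma}, the number $f(1)$ is the coefficient of $a_1$ in $\sum_{u\in W}T_ua_1$ at $v=1$.

Let $X=\{u(u^*)^{-1}:u\in W\}$. No $w\in X$ satisfies $sw=ws^*<w$ for any $s\in S$. Indeed, if $*$ is trivial then $X=\{1\}$. If $*$ is nontrivial, the relation forces $w=w_0$ with $k$ odd, whereas elements of $X$ have even length.

It follows from \eqref{module-eq} that, at $v=1$, the elements $a_w$ with $w\notin X$ span a submodule. On the quotient, $T_s$ acts by $a_w\mapsto a_{sws^*}$. So $f(1)$ is the number of $u\in W$ with $u=u^*$. This is $2k$ if $*$ is trivial, which forces $f=\pi_k$. Otherwise it is $2$, which forces $f=[k+1]-[k-1]$.
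\end{proof}

\begin{lemma}\label{sign-lem}
Let $(W,S)$ have type $A_2$, with $S=\{s,t\}$ and $s^*=t$. Then $\widetilde h_{t,st;ts}=1$ and $h^\sigma_{t,st;ts}=-1$.
\end{lemma}

\begin{proof}
The first claim holds since $c_tc_{st}c_s=[2]c_{w_0}+c_{ts}$. For the second, note that $\I=\{1,st,ts,w_0\}$ and that $P^\sigma_{y,w}=1$ for all $y\leq w$ in $\I$ by \cite[Theorem 4.3]{Ma}. Thus \eqref{module-eq} gives
\[
C_tA_{st}=q^{-2}(T_t+1)(a_{st}+a_1)=q^{-2}\bigl((q+1)(a_{w_0}+a_{st})+a_{ts}+a_1\bigr)=[2]A_{w_0}-A_{ts}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp-thm}]
Lemma \ref{cone-lem}(b) shows that (a) implies (b). Clearly (c) implies (d), and Theorem \ref{main-thm} shows that (d) implies (a).

To see that (b) implies (c), we realize each elementary pair. The pair $(\pi_0,0)$ arises from $x=y=z=1$. Lemma \ref{dihedral-lem} realizes $(\pi_k,0)$ for $k\geq1$, and $([k+1],[k-1])$ for $k\geq2$, in rank at most two. Both $\widetilde h_{x,y;z}$ and $h^\sigma_{x,y;z}$ are multiplicative under direct products of Coxeter systems with involution \cite[Lemma 3.7]{Ma}. So taking a product with the example of Lemma \ref{sign-lem} interchanges $h^+$ and $h^-$. This gives the remaining elementary pairs in rank at most four.
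\end{proof}

\end{document}
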